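# Heisenberg covers and double Kodaira fibrations without braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causin and Polizzi constructed double Kodaira fibrations from Heisenberg covers of $C\times C$ branched along the diagonal, where $C$ is a curve of genus $b\ge2$. We give a short direct proof of their theorems. The surfaces are glued from copies of $w^n=s-t$, like ordinary cyclic covers, but with non-commuting transition functions. The gluing condition is a one-line identity in $H^2(C\times C)$. The proof works for every integer $n\ge 2$, whereas the original theorems require $n$ to be a prime that is at least $5$ or divides $b+1$.

## 1. Introduction

A *Kodaira fibration* is a holomorphic submersion from a compact complex surface onto a curve, whose fibres are connected and not all isomorphic. A map $S\to B_1\times B_2$ is a *double Kodaira fibration* if it is surjective and both components are Kodaira fibrations. The signature and slope of $S$ are $\sigma=(c_1^2-2c_2)/3$ and $\nu=c_1^2/c_2$.

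The Heisenberg group $\mathsf H_{2m+1}(\mathbb Z/n)$, of order $n^{2m+1}$, consists of the matrices

$$
\begin{pmatrix}1&u&c\\0&I_m&v^{T}\\0&0&1\end{pmatrix},\qquad u,v\in(\mathbb Z/n)^m,\quad c\in\mathbb Z/n .
$$

Throughout, $C$ is any compact Riemann surface of genus $b\ge2$, and $\Delta\subset C\times C$ is the diagonal. We fix an integer $n\ge2$ and put $\varepsilon=1-1/n$. Let $\widetilde C\to C$ be the unramified cover with deck group $H_1(C;\mathbb Z/n)$. Its genus is $1+n^{2b}(b-1)$.

**Theorem 1.** *For $m=2b$ and for $m=b$, there is a smooth connected compact complex surface $S$ and a Galois cover $f\colon S\to C\times C$ with group $\mathsf H_{2m+1}(\mathbb Z/n)$, branched exactly along $\Delta$ with order $n$, such that the following holds.*

**(A)** *For $m=2b$, the map $f$ factors through a double Kodaira fibration $S\to\widetilde C\times\widetilde C$. This is a cyclic cover of degree $n$, totally branched along the disjoint union of $n^{2b}$ graphs of automorphisms of $\widetilde C$.*

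**(B)** *For $m=b$, the map $f$ is itself a double Kodaira fibration.*

*In both cases the two fibrations have the same fibre genus $g$. With $d=n^{2m+1}$,*

$$
\begin{aligned}
2g-2&=n^{2b+1}(2b-2+\varepsilon),\\
c_1^2(S)&=d\,(2b-2)(4b-4+4\varepsilon-\varepsilon^2),\\
c_2(S)&=d\,(2b-2)(2b-2+\varepsilon),
\end{aligned}
$$

*and hence*

$$
\sigma(S)=\frac d3\,(2b-2)(2\varepsilon-\varepsilon^2),\qquad
\nu(S)=2+\frac{2\varepsilon-\varepsilon^2}{2b-2+\varepsilon}.
$$

We write $S_{b,n}$ for the surface in (A) and $S^\circ_{b,n}$ for the surface in (B).

### Previous results

Causin and Polizzi [CP] proved (A) when $n$ is a prime $p\ge5$, and (B) when $n$ is a prime dividing $b+1$. These statements and their numerical consequences are Theorems A–D of [CP]. All of them are recovered in Section 5.

Their proof constructs quotients of the pure braid group $\pi_1(C\times C\setminus\Delta)$. It uses the presentation of this group by Gonçalves and Guaschi [GG], the cohomology and asphericity of the configuration space, and an obstruction in group cohomology.

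The shortest earlier proof we know is Polizzi's [Po], which also treats the other extra-special groups of the same orders. It checks the relations of [GG] directly: two surface relations and fourteen families of conjugation relations. It then obtains the surface from the Grauert–Remmert extension theorem. For (A) it also needs a choice of scalars that is impossible for $p\le3$, a lemma identifying the resulting group, and a Stein factorization. The description of $S$ as a cyclic cover is a further argument [CP, Proposition 3.11].

Polizzi and Sabatino obtained the case $(b,n)=(2,2)$ of (B) in [PS1]. See [PS2] for a survey, and [PS3] for the classification of the possible Galois groups of order at most $127$.

### What is new

1. **The proof.** We construct $S$, its complex structure and its group action together, by one gluing (Lemma 2). No braid group, presentation, group cohomology, extension theorem or Stein factorization is used. The same argument proves (A) and (B), and the prime $2$ needs no separate treatment.

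2. **The range.** Theorem 1 has no arithmetic hypothesis, and to our knowledge it is new in this generality. It gives infinitely many topologically distinct double Kodaira surfaces over each fixed $C\times C$. The proof also answers the question about $p=3$ raised in [CP, Remark 2.17].

### Tools and sources

No result of [CP], [Po] or [GG] is used in the proof. We use the Čech descriptions of cup products and Chern classes, the Künneth class of the diagonal, and the Hurwitz formulas. We also use de Franchis' theorem [dF]: there are only finitely many non-constant holomorphic maps from a given compact Riemann surface to a given one of genus at least $2$.

Lemma 2 is modelled on the cyclic covers used by Kodaira, Atiyah and Hirzebruch [Ko, At, Hi]. The idea that the Heisenberg group describes a line bundle whose Chern class is a cup product appears in work of Deligne and Ramakrishnan [De, Ra]. Writing $[\Delta]$ as a sum of cup products is an idea of [CP], whose Proposition 2.15 contains identity (3) below for diagonal matrices. The Chern numbers are computed in the standard way, as in [CP, Proposition 3.8].

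## 2. Extracting a root in the Heisenberg group

The classical construction glues the local covers $w^n=\varphi$ along a divisor $D=\{\varphi=0\}$ when $[D]$ vanishes modulo $n$. If we allow several copies of each local cover, it is enough that $[D]$ be a sum of cup products.

Let $\zeta=e^{2\pi\sqrt{-1}/n}$. On $M=(\mathbb Z/n)^m\times(\mathbb Z/n)^m\times\mathbb C$ define

$$
(u,v,w)(u',v',w')=(u+u',\ v+v',\ \zeta^{u\cdot v'}ww'),\qquad N(u,v,w)=w^n .
$$

The product is associative because $u\cdot v'$ is bilinear. Elements with $w\neq0$ are invertible, and $N\colon M\to\mathbb C$ is multiplicative. The group $H=N^{-1}(1)$ is $\mathsf H_{2m+1}(\mathbb Z/n)$: the matrix with entries $u,v,c$ corresponds to $(u,v,\zeta^c)$. We write $\mu_n$ for the central subgroup $\{(0,0,\zeta^c)\}$.

**Lemma 2.** *Let $D$ be a smooth divisor in a compact connected complex manifold $X$. Suppose that $x_1,\dots,x_m,y_1,\dots,y_m\in H^1(X;\mathbb Z/n)$ satisfy*

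$$
[D]=x_1y_1+\dots+x_my_m\quad\text{in }H^2(X;\mathbb Z/n).
$$

*Let $Y\to X$ be the unramified, possibly disconnected, $(\mathbb Z/n)^{2m}$-cover defined by $(x,y)$. Then there is a compact complex manifold $S$ with an action of $H$ such that $S/\mu_n=Y$ and $S/H=X$. Locally on $Y$, the manifold $S$ is given by $w^n=\varphi$, where $\varphi$ is a local equation of $D$, and $\mu_n$ acts by multiplying $w$.*

*Proof.* Take a finite open cover $\{U_i\}$ of $X$ whose members and non-empty intersections are contractible, and such that $D$ has an equation $\varphi_i$ on $U_i$. Its Čech complex, with cochains on all ordered tuples, computes $H^*(X;\mathbb Z/n)$. Represent $x$ and $y$ by cocycles $x_{ij},y_{ij}\in(\mathbb Z/n)^m$. Then $x_{ij}\cdot y_{jk}$ represents $\sum_r x_ry_r$.

Choose a holomorphic $n$-th root $h_{ij}$ of the unit $\varphi_i/\varphi_j$ on $U_i\cap U_j$. On triple intersections,

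$$
h_{ik}=\zeta^{c_{ijk}}h_{ij}h_{jk}
$$

with $c_{ijk}\in\mathbb Z/n$. Up to a sign convention, $c$ is the usual cocycle for $c_1(\mathcal O(D))=[D]$ modulo $n$. The sign is harmless, since replacing $x$ by $-x$ does not change the covering space $Y$. So by hypothesis we may assume that $c_{ijk}$ and $x_{ij}\cdot y_{jk}$ differ by a coboundary. After multiplying the $h_{ij}$ by powers of $\zeta$, they are equal.

The holomorphic maps $g_{ij}=(x_{ij},y_{ij},h_{ij})\colon U_i\cap U_j\to M$ then have invertible values and satisfy

$$
g_{ij}g_{jk}=g_{ik},\qquad N(g_{ij})=\varphi_i/\varphi_j. \tag{1}
$$

Put

$$
S_i=\{(q,a)\in U_i\times M:\ N(a)=\varphi_i(q)\}.
$$

This is a disjoint union of $n^{2m}$ copies of the hypersurface $w^n=\varphi_i$, which is smooth because $D$ is smooth. Over $U_i\cap U_j$, identify $(q,a)\in S_j$ with $(q,g_{ij}(q)a)\in S_i$. By (1), these identifications are well defined and compatible. They give a complex manifold $S$, which is finite over $X$ and hence compact.

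The gluing is by left multiplication, so right multiplication by $H$ acts on $S$. Dividing by $\mu_n$ forgets $w$. What remains is the sets $U_i\times(\mathbb Z/n)^{2m}$, glued by the translations $(x_{ij},y_{ij})$, and this is $Y$. Finally, $H/\mu_n=(\mathbb Z/n)^{2m}$ acts on $Y$ by translating the second factor, with quotient $X$. ∎

## 3. The class of the diagonal

From now on $X=C\times C$. We call the curves $\{t\}\times C$ and $C\times\{t\}$ *slices*.

**Lemma 3.** *One can write $[\Delta]=\sum_{r=1}^m x_ry_r$, with $x_r,y_r\in H^1(X;\mathbb Z)$, in each of the following ways:*

**(A)** *$m=2b$, and the classes $x_r,y_r$ form a basis of $H^1(X;\mathbb Z)$;*

**(B)** *$m=b$, and the classes $x_r,y_r$ restrict to a basis of $H^1(C;\mathbb Z)$ on every slice.*

*Proof.* Let $\gamma\in H^2(C;\mathbb Z)$ be the class of a point. Choose a symplectic basis of $H^1(C;\mathbb Z)$, written as a row $\alpha=(\alpha_1,\dots,\alpha_b)$ and a column $\beta=(\beta_1,\dots,\beta_b)^T$, with $\alpha_r\beta_s=\delta_{rs}\gamma$. Denote pullbacks from the first and second factors of $X$ by one and two primes. The standard formula for the diagonal [MS, Theorem 11.11] reads

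$$
[\Delta]=\gamma'+\gamma''-\alpha'\beta''-\alpha''\beta'. \tag{2}
$$

It holds integrally because $H^2(X;\mathbb Z)$ is torsion-free.

Any integer $b\times b$ matrix $P$ satisfies $\alpha P\beta=(\operatorname{tr}P)\gamma$. So whenever $\operatorname{tr}P=\operatorname{tr}Q=1$, formula (2) becomes

$$
[\Delta]=\begin{pmatrix}\alpha'&\alpha''\end{pmatrix}
\begin{pmatrix}P&-I\\-I&Q\end{pmatrix}
\begin{pmatrix}\beta'\\ \beta''\end{pmatrix}. \tag{3}
$$

**(A)** Take $P=\operatorname{diag}(1,0,\dots,0)$ and $Q=\operatorname{diag}(0,\dots,0,1)$. Since $b\ge 2$, we have $PQ=QP=0$. The middle matrix in (3) therefore has the integer inverse $-\left(\begin{smallmatrix}Q&I\\I&P\end{smallmatrix}\right)$. Let $x$ be the first factor in (3), and let $y$ be the product of the other two.

**(B)** Choose $P\in\mathrm{GL}_b(\mathbb Z)$ with $\operatorname{tr}P=\operatorname{tr}P^{-1}=1$. For example, take $P$ block diagonal, with first block

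$$
(1)\quad\text{if $b$ is odd},\qquad
\begin{pmatrix}1&-1\\1&0\end{pmatrix}=\begin{pmatrix}0&1\\-1&1\end{pmatrix}^{-1}\quad\text{if $b$ is even},
$$

and all remaining blocks equal to $\operatorname{diag}(1,-1)$. With $Q=P^{-1}$, identity (3) factors as

$$
[\Delta]=(\alpha'-\alpha''P^{-1})\,(P\beta'-\beta'').
$$

Let $x$ and $y$ be these two factors. On a slice they restrict to $(\alpha,P\beta)$ or to $(-\alpha P^{-1},-\beta)$, and both are bases. ∎

## 4. Proof of Theorem 1

Apply Lemma 2 to $D=\Delta$ and the classes of Lemma 3, reduced modulo $n$. We obtain maps $S\to Y\to X$. Their composite $f$ is an $H$-cover, branched exactly along $\Delta$ with order $n$. Put $B=\widetilde C$ in case (A) and $B=C$ in case (B).

**The cover $Y$.** For $Z=C$ or $Z=X$, a basis of $H^1(Z;\mathbb Z/n)$ defines the connected cover of $Z$ with deck group $H_1(Z;\mathbb Z/n)$.

In case (A) this gives $Y=\widetilde C\times\widetilde C$. The preimage of $\Delta$ in $Y$ is the union of the graphs of the $n^{2b}$ deck transformations of $\widetilde C$. These graphs are disjoint because the deck group acts freely. So $S\to Y$ is a cyclic cover as described in (A).

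In case (B) it shows that the preimage in $Y$ of every slice is a copy of $\widetilde C$.

In both cases, therefore, each fibre of either projection $Y\to B$ is a copy of $\widetilde C$ that covers a slice with degree $n^{2b}$.

**Both maps $S\to B$ are submersions.** Away from $\Delta$, the map $f$ is a local isomorphism. Near a point of $\Delta$, use the same local coordinate on both factors of $X$, so that $\Delta=\{s=t\}$. After absorbing a unit into $w$, the surface $S$ is given by $w^n=s-t$. Both $(s,w)$ and $(t,w)$ are then coordinate systems on $S$, so both maps $S\to C$ are submersions. Since $B\to C$ is unramified, so are both maps $S\to B$.

**The fibres are connected.** A fibre $F$ is a smooth compact curve with $F/\mu_n\cong\widetilde C$. Every component of $F$ maps onto $\widetilde C$. But a point of $\widetilde C$ lying over $\Delta$ has only one preimage in $F$. Hence $F$ is connected, and so is $S$.

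**The fibres vary.** Suppose that $F$ lies over the slice through $(t,t)$. Then $F\to C$ has degree $n^{2b+1}$ and is branched exactly over $t$, with order $n$. The Riemann–Hurwitz formula gives

$$
2g-2=n^{2b+1}(2b-2+\varepsilon).
$$

If all fibres of one projection were isomorphic, a single curve would have, for every $t\in C$, a map to $C$ with branch locus $\{t\}$. This contradicts de Franchis' theorem. So $S\to B\times B$ is a double Kodaira fibration.

**The Chern numbers.** Put $e=2b-2$. Then $K_X^2=2e^2$, $K_X\cdot\Delta=2e$ and $\Delta^2=-e$. By the Hurwitz formula, $K_S$ is numerically equivalent to $f^*(K_X+\varepsilon\Delta)$. Therefore

$$
c_1^2(S)=d\,(K_X+\varepsilon\Delta)^2=de\,(2e+4\varepsilon-\varepsilon^2).
$$

By additivity of the Euler characteristic,

$$
c_2(S)=d\,\chi(X\setminus\Delta)+\frac dn\,\chi(\Delta)=d\,(e^2+e)-\frac{de}{n}=de\,(e+\varepsilon).
$$

The formulas for $\sigma$ and $\nu$ follow. ∎

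## 5. The numerical statements

Theorem 1 contains the existence statements and formulas of Theorems A and B of [CP]. The four parts of the next corollary are the remaining assertions of Theorems A, B, C and D, in that order.

**Corollary 4.** *Let $p$ denote a prime.*

1. *For $p\ge5$ we have $2<\nu(S_{b,p})\le2+\frac{12}{35}$, with equality exactly for $(b,p)=(2,5)$ and $(2,7)$. The slopes $\nu(S_{2,p})$ exceed $2+\frac13$, decrease strictly for $p\ge7$, and tend to $2+\frac13$. Also $\sigma(S_{b,p})\ge\sigma(S_{2,5})=2^4\cdot5^7$.*

2. *For $p\mid b+1$ we have $\nu(S^\circ_{b,p})\le\nu(S^\circ_{2,3})=2+\frac13$ and $\sigma(S^\circ_{b,p})\ge\sigma(S^\circ_{3,2})=128$.*

3. *For fixed $C$, the surfaces $S^\circ_{b,n}$ with $n\geq 2$ are pairwise non-homeomorphic. In particular, those indexed by the primes $p\mid b+1$ give exactly $\omega(b+1)$ homeomorphism types, where $\omega$ counts distinct prime factors. This number is positive and is unbounded as $b$ varies.*

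4. *The $4$-manifold $S^\circ_{2,3}$ has signature $144$. It is a surface bundle with base genus $2$ and fibre genus $325$ in two different ways.*

*Proof.* Since $2\varepsilon-\varepsilon^2=1-n^{-2}$, Theorem 1 gives

$$
\sigma=\tfrac13(2b-2)\,n^{2m-1}(n^2-1),\qquad
\nu=\nu(b,n)=2+\frac{n^2-1}{(2b-1)n^2-n}.
$$

In each of the two families, $\sigma$ is positive and strictly increasing in both $b$ and $n$. Since $|\sigma|$ is a homeomorphism invariant, this proves part 3. It also gives the signature bound in part 1.

If $p\mid b+1$, there are two possibilities. Either $(b,p)=(2,3)$ and $\sigma(S^\circ_{2,3})=144$, or $b\ge3$ and $\sigma(S^\circ_{b,p})\ge\sigma(S^\circ_{3,2})=128$. This is the signature bound in part 2.

The slope $\nu(b,n)$ exceeds $2$, decreases strictly in $b$, and is less than $2+\frac14$ for $b\ge3$. For $b=2$,

$$
\nu(2,n)=2+\frac13+\frac{n-3}{3n(3n-1)}=2+\frac{12}{35}-\frac{(n-5)(n-7)}{35\,n(3n-1)}.
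$$

Its derivative in $n$ has the sign of $-n^2+6n-1$, which is negative for $n\ge6$. These facts give all the slope statements.

Finally, for $(b,n)=(2,3)$ we have $2g-2=3^5\cdot\frac83=648$, so $g=325$. The two fibrations are smooth fibre bundles by Ehresmann's theorem. They are different because a fibre of one maps onto the base of the other with positive degree. ∎

## 6. Further consequences

**Base genus two.** For every curve $C$ of genus $2$ and every $n\ge4$, the double Kodaira fibration $S^\circ_{2,n}\to C\times C$ has slope greater than $2+\frac13$. For example, $S^\circ_{2,5}$ has slope $2+\frac{12}{35}$, fibre genus $4376$ and signature $2000$. In [CP] this slope and fibre genus occur over base curves of genus $626$. Taking $n=2$ gives a group of order $32$, signature $16$ and fibre genus $41$, the values found in [PS1].

**The question about $p=3$.** In [CP], a symplectic form on $H_1(X;\mathbb Z/p)$ is said to be *of Heisenberg type* if the cup product $\wedge^2H^1\to H^2$ sends it to a non-zero multiple of $[\Delta]$. The existence of such forms for $p=3$ is left open there. With the classes of Lemma 3(A), the form $\sum_r x_r\wedge y_r$ is unimodular over $\mathbb Z$ and maps to $[\Delta]$. Its reduction is therefore of Heisenberg type for every prime.

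**The condition $p\mid b+1$.** The proof of (B) needs $\operatorname{tr}P=\operatorname{tr}P^{-1}=1$ only modulo $n$. The degenerate form used in [CP] corresponds to $P=-I$, for which this condition reads $n\mid b+1$. So our proof covers that choice as well, and the divisibility hypothesis comes only from the choice of matrix. By contrast, for covers of $\operatorname{Sym}^2C$ branched along the diagonal, with extra-special group of order $p^{2b+1}$, the condition $p\mid b+1$ is necessary [AMP, Theorems C and D].
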